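\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{problem}{Problem}
\def\Q{\mathbb{Q}}
\def\cH{\mathcal{H}}
\def\la{\langle}
\def\ra{\rangle}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\pf{\par{\bf Proof: }}
\def\qed{\hfill$\Box$\par}

\title{On the number of terms in the reduction of hyperlogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dan expressed the general $4$-hyperlogarithm through classical polylogarithms and $240$ values of one function of two variables. We give an identity with ten such values and six classical terms, all with coefficient $\pm1$, and we prove that ten is the minimum. In weight $n$ we prove that the corresponding minimum is $\lfloor n/2\rfloor!\,e^{O(n)}$, and that exponentially many terms are needed even if arbitrary polylogarithmic functions of $\lfloor n/2\rfloor$ variables are allowed. For quadrangular polylogarithms we find the exact minimal number of sets of arguments: it is attained by Rudenko's formula.
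\end{abstract}

\section{Statement of the problem}

The hyperlogarithm of weight $n$ is the iterated integral
$$\int_{a_0}^{a_{n+1}}\frac{dt}{t-a_1}\circ\cdots\circ\frac{dt}{t-a_n}.$$
We write $[a_0|a_1,\dots,a_n|a_{n+1}]$ for its class modulo products; the algebraic setting is recalled in \S\ref{s21}. Up to affine transformations it depends on $n$ variables. The multiple polylogarithm of depth $k$ with indices $n_1,\dots,n_k$ is the special case
$$[y_1,\dots,y_k]_{n_1,\dots,n_k}=[0|y_1,0^{n_1-1},\dots,y_k,0^{n_k-1}|1],$$
where $0^m$ denotes a string of $m$ zeros. We also put
$$L_n(a_1,\dots,a_k)=[0|0^{n-k},1,a_1,a_1a_2,\dots,a_1\cdots a_{k-1}|a_1\cdots a_k].$$
Modulo lower depth, and after a monomial change of variables, this is the multiple polylogarithm with indices $n-k+1,1,\dots,1$. For example, $L_4(x)$ is the classical $Li_4(x)$, and $L_4(x,y)$ equals $[y,1/x]_{3,1}$ modulo classical polylogarithms.

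The main theorem of [D1] expresses the general hyperlogarithm of weight $4$ through $[x,y]_{3,1}$ and $Li_4$. As written, the formula has denominator $20$ and contains $240$ terms $[x,y]_{3,1}$. See [D2] and [Ch] for the method and for corrected formulas, [Ga] and [GR] for further identities in weight $4$, and [CGR] for weights $5$ to $7$. Rudenko ([R]) proved that every hyperlogarithm of weight $n$ has depth at most $\lfloor n/2\rfloor$, and observed that this depth cannot be lowered. We ask how short such a reduction can be.

Let $E_0\subset E$ be fields of characteristic zero, and let $x_0,x_1,\dots\in E$ be algebraically independent over $E_0$. The general hyperlogarithm is
$$G_n=[x_0|x_1,\dots,x_n|x_{n+1}].$$

\begin{problem}
Let $n\geq4$ and $k=\lfloor n/2\rfloor$. Find the least integer $N(n)$ such that, modulo depth less than $k$, the element $G_n$ is a rational linear combination of $N(n)$ terms $L_n(a_1,\dots,a_k)$ with $a_i\in E^\times$.
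\end{problem}

The field $E$ is arbitrary. Thus the arguments may be algebraic functions of any degree, and may contain auxiliary parameters. We do not know of any earlier lower bound for $N(n)$. Our results, valid for every $E$, are the following.

a) $N(4)=10$. An explicit identity of this length is given in Theorem \ref{ten}, and its minimality is Theorem \ref{nine}.

b) $2^{1-k}(2k-1)!!\leq N(n)\leq2^{n+2}(2k-1)!!$, so $\log N(n)=\frac n2\log n+O(n)$ (Theorem \ref{fact}).

c) If arbitrary polylogarithmic functions of $d$ variables are allowed, where $k\leq d\leq2k$, at least $2^{2k-d}/(k+1)$ of them are needed. For $d=k$ the minimum is $e^{\Theta(n)}$ (Theorem \ref{vars}).

d) Every expression of the quadrangular polylogarithm of $2k+2$ points through the functions $L_n(a_1,\dots,a_k)$ uses at least $\frac1{2k+1}\binom{3k}k$ different sets of arguments. This is the number used in [R] (Theorem \ref{quad}).

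The upper bounds are deduced from Rudenko's formula. Most of the work lies in the lower bounds.

\section{The strategy for counting terms}

We attach to each combination of hyperlogarithms a matrix, in such a way that a single term has small rank and $G_n$ has large rank. This is a standard device in algebraic complexity; see for instance [N]. Steps 1 and 2 collect known facts and simple consequences of the formula for the cobracket.

\subsection{Step 1: Correlators (after Goncharov, Matveiakin and Rudenko)}\label{s21}

We denote by $\cH_n(E)$ the $\Q$-vector space of hyperlogarithms modulo products and functional equations, as defined in [MR, \S2]; see also [CMRR]. It is spanned by the correlators $\la y_0,\dots,y_n\ra$, $y_i\in E$, and
$$[a_0|a_1,\dots,a_n|a_{n+1}]=\la a_1,\dots,a_{n+1}\ra-\la a_0,\dots,a_n\ra .$$
In weight one, $\cH_1(E)=U:=E^\times\otimes\Q$, and $\la y,y'\ra$ is the class of $y-y'$, or $0$ if $y=y'$. Correlators are cyclically symmetric, and reversing the order of the entries multiplies them by $(-1)^{n+1}$. For $n\geq2$ they are invariant under affine transformations, and $\la1,0,\dots,0\ra=0$. Goncharov's cobracket is
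\begin{equation}\label{cob}
\delta\la y_0,\dots,y_n\ra=\sum_{\rm cycl}\sum_{i=1}^{n-1}\la y_0,\dots,y_i\ra\wedge\la y_0,y_{i+1},\dots,y_n\ra,
\end{equation}
where $u\wedge v=u\otimes v-v\otimes u$.

The elements of depth less than $k$ are the combinations of correlators with at most $k$ non-zero entries. We write $\equiv$ for equality modulo these elements. A multiple polylogarithm of depth $k$ is congruent to a single correlator with $k+1$ non-zero entries. In particular,
$$L_n(a_1,\dots,a_k)\equiv\la0^{n-k},1,a_1,\dots,a_1\cdots a_k\ra .$$

A variable can be specialized to any value, including $\infty$. One rescales the entries of each correlator so that their least valuation is $0$, and then reduces them. Specialization does not increase the depth. It sends $L_n(a_1,\dots,a_k)$, modulo lower depth, to a term of the same kind or to $0$ ([MR, \S2.2]).

The quadrangular polylogarithm of weight $n$ is
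\begin{equation}\label{Qdef}
Q_n(x_0,\dots,x_{2k+1})=(-1)^{k+1}\sum(-1)^{e}\la x_{i_0},\dots,x_{i_n}\ra .
\end{equation}
The sum runs over the sequences $0\leq i_0\leq\dots\leq i_n\leq2k+1$ which meet every pair $\{2i,2i+1\}$ and repeat no even index, and $e$ is the number of even indices in the sequence.

Label the vertices of a convex polygon by $0,\dots,2k+1$, and put
$$r_{abcd}=\frac{(x_a-x_b)(x_c-x_d)}{(x_b-x_c)(x_d-x_a)}.$$
For a quadrangle $q$ with vertices $a<b<c<d$, let $r_q$ be $r_{abcd}$ if $a$ is even and its inverse if $a$ is odd. The polygon has $\frac1{2k+1}\binom{3k}k$ dissections into $k$ quadrangles. An ordering $q_1,\dots,q_k$ of a dissection is {\it admissible} if $q_1$ contains the side $(0,2k+1)$ and each later quadrangle shares a side with an earlier one. The last quadrangle cuts off two consecutive vertices among $1,\dots,2k$. By induction, there are $(2k-1)!!$ admissibly ordered dissections.

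Rudenko's formula ([R, Theorem 1.2], see also [MR]) gives
\begin{equation}\label{rud}
Q_n(x_0,\dots,x_{2k+1})\equiv\sum\pm L_n(r_{q_1},\dots,r_{q_k}),
\end{equation}
where the sum runs over all admissibly ordered dissections. For the hexagon there are no terms of lower depth:
\begin{equation}\label{hex}
Q_4(x_0,\dots,x_5)=L_4(r_{0345},r_{0123})-L_4(r_{0145},r_{1234}^{-1})+L_4(r_{0125},r_{2345}).
\end{equation}

\subsection{Step 2: Passing from hyperlogarithms to dilogarithms}

Put $\{t\}=\la t,0,1\ra\in\cH_2(E)$. Then $\la a,b,c\ra=\{\frac{a-b}{c-b}\}$ if $a,b,c$ are distinct, and $\la a,b,c\ra=0$ otherwise. By (\ref{cob}), $\delta\{t\}=t\wedge(1-t)$.

For $n\geq4$, the component of (\ref{cob}) in $\cH_{n-2}(E)\otimes\cH_2(E)$ is
\begin{equation}\label{ear}
\sum_{(a,b,c)}\big(\la\dots,c,\dots\ra-\la\dots,a,\dots\ra\big)\otimes\la a,b,c\ra .
\end{equation}
Here $(a,b,c)$ runs over the triples of cyclically consecutive entries. In the first factor the triple is replaced by its last or by its first entry. Iterating (\ref{ear}) on the first factor, we obtain a linear map
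$$\sigma:\cH_{2k}(E)\to\cH_2(E)^{\otimes k}.$$

\begin{lemma}\label{terms}
a) The map $\sigma$ vanishes on elements of depth less than $k$.

b) Let $\xi$ be a correlator of weight $2k$ with exactly $k$ zero entries, which form at most $m$ blocks. Then $\sigma\xi$ is a signed sum of at most $(4m)^{k-1}$ tensors $\{t_1\}\otimes\dots\otimes\{t_k\}$.

c) The element $\sigma L_{2k}(a_1,\dots,a_k)$ is a signed sum of $2^{k-1}$ tensors $\{a_{\pi(1)}\}\otimes\dots\otimes\{a_{\pi(k)}\}$, with $\pi$ a permutation. The identity occurs once, and it is the only $\pi$ occurring with $\pi(1)=1$.
\end{lemma}

\pf A triple that contributes to (\ref{ear}) contains at most one zero, so each step deletes at most one zero. If we start with at least $k+1$ zeros, the final triple contains two of them. This proves a).

In case b), it follows that each step must delete a zero together with an adjacent non-zero entry. There are at most $2m$ such pairs, and each is deleted in two terms of (\ref{ear}). The number of blocks does not increase. This proves b).

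In case c), only the two triples at the ends of the string of non-zero entries contribute. Hence
$$\sigma L_{2k}(a_1,\dots,a_k)=\sigma L_{2k-2}(a_2,\dots,a_k)\otimes\{a_1\}-\sigma L_{2k-2}(a_1,\dots,a_{k-1})\otimes\{a_k\}.$$
Since $L_2(a)=\{a\}$, the claim follows by induction.\qed

To lower the weight by one, let $\nu:U\to\Q$ be a linear form. Applying $\nu$ to the last factor of the component of $\delta$ in $\cH_{n-1}(E)\otimes U$, we get a linear map $\partial_\nu:\cH_n(E)\to\cH_{n-1}(E)$,
$$\partial_\nu\la y_0,\dots,y_n\ra=\sum_{i \bmod n+1}\nu\big(\la y_i,y_{i+1}\ra-\la y_{i-1},y_i\ra\big)\,\la y_0,\dots,\widehat{y_i},\dots,y_n\ra .$$
It does not increase the depth. For a correlator with $k+1$ non-zero entries, only the deletion of a zero contributes modulo lower depth. In particular, for $n>2k$,
\begin{equation}\label{lower}
\partial_\nu L_n(a_1,\dots,a_k)\equiv-\nu(a_1\cdots a_k)\,L_{n-1}(a_1,\dots,a_k).
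\end{equation}

The classes $(ij)\in U$ of the differences $x_i-x_j$, $i<j$, are linearly independent. We complete them to a basis of $U$ and denote by $(ij)^*$ the corresponding coordinate forms. For $\nu=(0n)^*$ we have
\begin{equation}\label{lowerG}
\partial_\nu G_n=G_{n-1}.
\end{equation}

\subsection{Step 3: Passing from dilogarithms to matrices}

Let $\Om=\Om^1_{E/E_0}$ and $U_E=E\otimes_\Q U$. We write $\lambda(u)$ for the class of $u\in E^\times$ in $U_E$. Define
$$\kappa=(d\log\otimes\lambda)\circ\delta:\ \cH_2(E)\to\Om\otimes_EU_E .$$
The property we need is that $\kappa\{t\}$ has rank at most one over $E$:
\begin{equation}\label{one}
\kappa\{t\}=\ell_t\otimes\eta_t,\qquad\ell_t=\frac{dt}{t(1-t)},\qquad\eta_t=t\,\lambda(t)+(1-t)\,\lambda(1-t).
\end{equation}
The vector $\eta_t$ is the one which appears in Cathelineau's infinitesimal dilogarithm ([Ca]).

For $\xi\in\cH_{2k}(E)$ we put
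$$M(\xi)=\kappa^{\otimes k}(\sigma\xi)\in\Om^{\otimes k}\otimes U_E^{\otimes k},$$
all tensor products being taken over $E$. We regard $M(\xi)$ as a matrix with columns in $\Om^{\otimes k}$. By (\ref{one}), each tensor $\{t_1\}\otimes\dots\otimes\{t_k\}$ contributes a matrix of rank at most one.

\section{The case $n=4$}

\subsection{A formula with ten terms}

\begin{theor}\label{ten}
Let $p,a,b,c,d,q$ be distinct elements of $E$. In $\cH_4(E)$ we have
$$[p|a,b,c,d|q]=F(q)-F(p),$$
where, with $u=\frac{z-a}{z-d}$,
\begin{align*}
F(z)={}&L_4\Big(\frac{c-a}{b-a},\frac{c-d}{c-a}\,u\Big)-L_4\Big(\frac{c-d}{b-d},\frac{b-d}{b-a}\,u\Big)+L_4\Big(\frac{c-d}{z-d},\frac{z-a}{b-a}\Big)\\
&-L_4\Big(\frac{c-a}{b-a},\frac{z-a}{c-a}\Big)+L_4\Big(\frac{b-d}{c-d},\frac{z-d}{b-d}\Big)\\
&-L_4(u)+L_4\Big(\frac{b-d}{b-a}\,u\Big)-L_4\Big(\frac{z-a}{b-a}\Big).
\end{align*}
\end{theor}

\pf By specialization we may assume that $a,b,c,d,z$ are independent variables. Let $Q'$ be the specialization of $Q_4(c,d,z,a,b,x_5)$ at $x_5=\infty$, and let $Q''$ be the specialization of $Q'$ at $c=\infty$. We compute $Q'-Q''$ in two ways.

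By (\ref{hex}), $Q'$ is the first line of $F(z)$. We have
$$L_4(x,y)=\la0,0,1,x,xy\ra-\la0,0,0,1,x\ra .$$
If $x$ tends to $\infty$ and $y$ to a finite non-zero limit $y_0$, this specializes to $\la0,0,0,1,y_0\ra=L_4(y_0)$. Hence $-Q''$ is the third line of $F(z)$.

Now use (\ref{Qdef}), and write $\sim$ for equality up to terms independent of $z$. The correlators containing $x_5$ specialize to constants. Among the others, those not containing $c$ cancel in $Q'-Q''$. Those containing $c$ contain it once, so they vanish at $c=\infty$. Keeping the terms which contain both $c$ and $z$, we get
$$Q'-Q''\sim\la c,d,z,a,b\ra+\la c,z,a,a,b\ra+\la c,d,d,z,b\ra .$$
The last two terms are
$$\la a,a,b,c,z\ra\sim L_4\Big(\frac{c-a}{b-a},\frac{z-a}{c-a}\Big),\qquad-\la d,d,c,b,z\ra\sim-L_4\Big(\frac{b-d}{c-d},\frac{z-d}{b-d}\Big).$$
Therefore $F(z)\sim\la a,b,c,d,z\ra$. It remains to take the difference of the values at $z=q$ and $z=p$.\qed

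\subsection{Nine terms are not enough}

\begin{theor}\label{nine}
The element $G_4$ is not a linear combination of nine terms $[x,y]_{3,1}$, with $x,y\in E$, and of classical polylogarithms. Consequently $N(4)=10$.
\end{theor}

We first describe $\sigma G_4$. For $z\in\{0,5\}$ consider the triples of indices
$$A=123,\qquad B=234,\qquad P_z=z12,\qquad R_z=z34,\qquad S_z=z14 .$$
We call these eight triples the {\it ears}. They are the triples whose residues modulo $5$ are three consecutive classes. For an ear $\Delta=ijl$, write $\kappa_\Delta=\kappa\la x_i,x_j,x_l\ra=\ell_\Delta\otimes\eta_\Delta$.

Let $\Gamma$ be the graph whose vertices are the ears and whose ten edges are
$$AR_z,\qquad AS_z,\qquad BP_z,\qquad BS_z,\qquad P_zR_z\qquad(z=0,5).$$
By (\ref{cob}),
\begin{equation}\label{omega}
\omega:=(\kappa\otimes\kappa)(\sigma G_4)=\sum_{\Delta\Delta'\ \text{edge of}\ \Gamma}\pm\,\kappa_\Delta\wedge\kappa_{\Delta'}\ \in\ \Lambda^2_E(\Om\otimes U_E).
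\end{equation}

The form $\ell_{ijl}$ is a combination of $dx_i,dx_j,dx_l$ with three non-zero coefficients. So the eight forms $\ell_\Delta$ are pairwise non-proportional.

Put $\ep_{ij}=(x_i-x_j)\lambda(x_i-x_j)=-\ep_{ji}$. Then $\eta_{ijl}$ is a non-zero multiple of $\ep_{ij}+\ep_{jl}+\ep_{li}$. Each of the pairs $13$, $24$, $z2$, $z3$ lies in only one ear, and $\eta_{S_0},\eta_{S_5}$ are independent. Hence the eight vectors $\eta_\Delta$ are linearly independent. Let $W\subset U_E$ be their span.

\begin{lemma}\label{rigid}
Let $t\in E$ be transcendental over $E_0$. If $\eta_t\in W$, then $\kappa\{t\}$ is a multiple of $\kappa_\Delta$ for some ear $\Delta$.
\end{lemma}

\pf Let $T\subset U$ be spanned by the classes $(ij)$ with $0\leq i<j\leq5$ and $(i,j)\neq(0,5)$. Then $W\subset E\otimes T$. The elements $t$ and $1-t$ of $E$ are linearly independent over $\Q$, so $\eta_t\in E\otimes T$ implies that the classes of $t$ and $1-t$ lie in $T$. These classes span a plane, and $d\log t\wedge d\log(1-t)=0$.

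We use the description of the first resonance variety of the braid arrangement ([CS, \S6]). It says the following. Suppose that two linearly independent combinations of the forms $d\log(x_i-x_j)$, with constant coefficients, have zero wedge product. Then they span the same plane as $d\log r$ and $d\log(1-r)$, where $r$ is either a ratio $\frac{x_i-x_j}{x_l-x_j}$ or a cross-ratio of four of the $x_i$.

Since $d\log$ is injective on the span of the $(ij)$, it follows that $t\wedge(1-t)$ is a non-zero multiple of $r\wedge(1-r)$. So $\kappa\{t\}$ is a non-zero multiple of $\kappa\{r\}$, and $\eta_r\in W$. Moreover, $r$ does not involve both $x_0$ and $x_5$.

Define an $E$-linear form $w$ on $E\otimes T$ by letting $w(\ep_{ij})$ be the representative of $j-i$ modulo $5$ in $\{\pm1,\pm2\}$. The number $w(\ep_{ij}+\ep_{jl}+\ep_{li})$ is $0$ if $ijl$ is an ear, and $\pm5$ otherwise. In particular $w$ vanishes on $W$. If $r$ is a ratio, its three indices therefore form an ear, and we are done.

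If $r$ is a cross-ratio, label its indices $i,j,l,m$ so that $ijl$ is not an ear. Then $\eta_r$ is a non-zero multiple of
$$\sum_{{\rm cycl}(i,j,l)}\big((x_l-x_m)\ep_{ij}+(x_i-x_j)\ep_{lm}\big).$$
The value of $w$ on this vector is a linear form in the $x$'s, in which $x_m$ has coefficient $\pm5$. This contradicts $\eta_r\in W$.\qed

We need two facts about a bivector $\beta=\sum_{j=1}^mv_j\wedge v_j'$. Its {\it support} is the smallest subspace $C$ with $\beta\in\Lambda^2C$. First, if the $2m$ vectors are independent, the support is their span. Second, if the relations between them form a space of dimension $e$, the support has dimension at least $2m-2e$. Indeed, its dimension is the rank of a symplectic form in $2m$ variables restricted to a subspace of codimension $e$.

{\bf Proof of Theorem \ref{nine}: } Suppose that such an expression exists. By Lemma \ref{terms},
\begin{equation}\label{short}
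\omega=\sum_{j=1}^mc_j\,\kappa\{s_j\}\wedge\kappa\{t_j\},\qquad m\leq9 .
\end{equation}
We discard the zero terms, so that all $s_j,t_j$ are transcendental over $E_0$. Exchanging the two factors $U_E$ defines a linear automorphism $\tau$ of $\Lambda^2_E(\Om\otimes U_E)$:
$$\tau\big((\ell\otimes\eta)\wedge(\ell'\otimes\eta')\big)=(\ell\otimes\eta')\wedge(\ell'\otimes\eta).$$

{\it The support of $\tau\omega$.} By (\ref{omega}), $\tau\omega$ is built from the twenty vectors $\ell_\Delta\otimes\eta_{\Delta'}$, where $(\Delta,\Delta')$ runs over the oriented edges of $\Gamma$. So its support $C$ lies in $\Om\otimes W$.

The $\eta_{\Delta'}$ are independent, so all relations between these vectors come from relations between the forms $\ell_\Delta$ attached to the neighbours of a fixed $\Delta'$. If $\Delta'$ has degree $2$ there is none. If $\Delta'$ is $A$ or $B$ there is at most one, since the triples $\ell_{014},\ell_{145},\ell_{034}$ and $\ell_{014},\ell_{145},\ell_{012}$ are independent. Hence $\dim C\geq16$.

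{\it The terms of (\ref{short}).} Let $D\supset C$ be the span of the $2m$ vectors $\ell_{s_j}\otimes\eta_{t_j}$ and $\ell_{t_j}\otimes\eta_{s_j}$. If these vectors are independent, then $D=C$. Otherwise $\dim D\leq17$. In both cases the image of $D$ in $\Om\otimes(U_E/W)$ has dimension at most one.

So there is a non-zero $\ell\in\Om$ with the following property: whenever one argument of a term has its vector $\eta$ outside $W$, the differential of the other argument is proportional to $\ell$. Call a term {\it special} if $\ell_{s_j}$ or $\ell_{t_j}$ is proportional to $\ell$. By Lemma \ref{rigid}, every other term is a multiple of some $\kappa_\Delta\wedge\kappa_{\Delta'}$, with neither $\ell_\Delta$ nor $\ell_{\Delta'}$ proportional to $\ell$.

{\it Reduction modulo $\ell$.} There is at most one ear $\Delta_0$ with $\ell_{\Delta_0}$ proportional to $\ell$. Replace $\Om$ by $\Om/E\ell$. This kills the special terms, while the $\kappa_\Delta$ with $\Delta\neq\Delta_0$ remain independent. Compare (\ref{omega}) and (\ref{short}). The non-special terms must add up to the part of (\ref{omega}) given by the edges not containing $\Delta_0$, and there must be at least one such term for each of these edges.

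If $\Delta_0$ does not exist, this gives $m\geq10$. So $\Delta_0$ exists; let $g$ be its degree in $\Gamma$. There are at most $g-1$ special terms. Their sum is the part $\omega_0$ of (\ref{omega}) given by the $g$ edges containing $\Delta_0$.

{\it Conclusion.} The $2g$ vectors from which $\tau\omega_0$ is built satisfy at most one relation. So the support of $\tau\omega_0$ has dimension at least $2g-2$, and it lies in $\Om\otimes W$. The special terms provide at most $2g-2$ vectors, which must therefore form a basis of this support.

By Lemma \ref{rigid}, each special term is then also a multiple of some $\kappa_\Delta\wedge\kappa_{\Delta'}$. These bivectors are independent, and $\omega_0$ involves $g$ of them. So $g-1$ terms cannot suffice.\qed

\section{The case of general $n$}

\subsection{The rank of the general hyperlogarithm}

\begin{prop}\label{rank}
The matrix $M(G_{2k})$ has rank at least $(2k-1)!!$. The image of its column space in $\Lambda^k\Om$ has dimension at least $\frac1{k+1}\binom{2k}k$.
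\end{prop}

\pf A {\it scheme} is a partition of $\{1,\dots,2k\}$ into an ordered sequence of pairs $b_j<c_j$, $1\leq j\leq k$, such that $b_j$ and $c_j$ are consecutive in
$$X_j=\{0,b_1,c_1,\dots,b_j,c_j\}.$$
Let $a_j$ be the predecessor of $b_j$ in $X_j$; in particular $a_1=0$.

Choosing the pairs from $j=k$ down to $j=1$, we see that there are $(2k-1)!!$ schemes. The pairs of a scheme form a non-crossing matching, and every non-crossing matching arises in this way. Such a matching is determined by the set of its left ends. Hence the sequence $(b_1,\dots,b_k)$ determines the scheme, and the set $\{b_1,\dots,b_k\}$ takes $\frac1{k+1}\binom{2k}k$ values.

Fix a scheme. Let $v\in\Om^{\otimes k}$ be the contraction of $M(G_{2k})$ with $(a_1c_1)^*\otimes\dots\otimes(a_kc_k)^*$. Since $a_1=0$, only the correlator $\la x_0,\dots,x_{2k}\ra$ contributes.

By (\ref{ear}), a term of $\sigma\la x_0,\dots,x_{2k}\ra$ is given by sets of indices $Y_k\supset\dots\supset Y_1$ and by triples $\Delta_j$ of cyclically consecutive elements of $Y_j$. Here $Y_k=X_k$, $\Delta_1=Y_1$, and $Y_{j-1}$ is obtained by replacing $\Delta_j$ by one of its two ends. The term contributes to $v$ only if $a_j,c_j\in\Delta_j$ for all $j$.

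For $i\in X_j$, let $i^+$ be its successor in $X_j\cup\{2k+1\}$. We claim that, for a contributing term, $Y_j$ has exactly one element in each interval $[i,i^+)$, $i\in X_j$. This is clear for $j=k$. If it holds for $j$, then exactly one element $b_j'$ of $Y_j$ lies between $a_j$ and $c_j$, and $b_j\leq b_j'<c_j$. It follows that $\Delta_j=(a_j,b_j',c_j)$. Both ends of this triple lie in $[a_j,c_j^+)$, so the claim holds for $j-1$.

The contraction of $\kappa\la x_a,x_b,x_c\ra$ with $(ac)^*$ is $d\log\frac{x_a-x_b}{x_c-x_b}$. Therefore
$$v=\sum\pm\bigotimes_{j=1}^kd\log\frac{x_{a_j}-x_{b_j'}}{x_{c_j}-x_{b_j'}},\qquad b_j\leq b_j'<c_j .$$
Exactly one term has $b_j'=b_j$ for all $j$. Indeed, in such a term $Y_j$ contains $\Delta_1\cup\dots\cup\Delta_j=X_j$, so $Y_j=X_j$.

Express $v$ in the basis formed by the tensor products of the forms $e_i=d\log x_i$. In the coefficients put $x_i=s^i$, and let $s\to\infty$. For $i<j$, the form $d\log(x_j-x_i)$ tends to $e_j$. So the $j$-th factor above tends to $e_{b_j'}-e_{c_j}$. The limit of $v$ is thus
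$$\pm e_{b_1}\otimes\dots\otimes e_{b_k}+(\text{monomials with a larger sum of indices}).$$
Different schemes have different first monomials, so these limits are linearly independent. Hence some maximal minor of the matrix of the vectors $v$ is a non-zero rational function, and the $v$ are independent over $E$.

For the second statement, choose one scheme for each set $\{b_1,\dots,b_k\}$, and apply the same argument to the monomials $e_{b_1}\wedge\dots\wedge e_{b_k}$.\qed

\subsection{The number of terms}

\begin{theor}\label{fact}
Let $n\geq4$ and $k=\lfloor n/2\rfloor$. Then
$$\frac{(2k-1)!!}{2^{k-1}}\leq N(n)\leq2^{n+2}(2k-1)!!\,.$$
More generally, suppose that $G_n$ is congruent, modulo depth less than $k$, to a combination of $N$ multiple polylogarithms of depth $k$, each having at most $m$ indices greater than $1$. Then $N\geq(2k-1)!!/(4m)^k$.
\end{theor}

\pf For even $n$, the lower bounds follow from Proposition \ref{rank} and Lemma \ref{terms}, because rank is subadditive.

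For odd $n$, first apply $\partial_\nu$ with $\nu=(0n)^*$, and use (\ref{lowerG}). By (\ref{lower}), a term $L_n$ gives a multiple of one term $L_{n-1}$. A correlator whose zeros form at most $m$ blocks gives, modulo lower depth, a combination of at most $m$ correlators of the same kind. So both lower bounds hold in this case too.

For the upper bound we use inclusion--exclusion, as in [R]. In the sum (\ref{Qdef}), exactly one correlator contains all of $x_0,\dots,x_n$, namely $\la x_0,\dots,x_n\ra$. Let ${\rm Sp}_i$ be the specialization at $x_i=\infty$, and apply the operator
$$(1-{\rm Sp}_0)\cdots(1-{\rm Sp}_n).$$
It kills the correlators which miss one of these variables, and it fixes $\la x_0,\dots,x_n\ra$. So this correlator is a signed sum of $2^{n+1}$ specializations of $Q_n$. By (\ref{rud}), each of them is congruent to a combination of at most $(2k-1)!!$ terms $L_n$. Finally, $G_n$ is the difference of two such correlators.\qed

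Call an element of $\cH_n(E)$ a {\it function of $d$ variables} if it is a combination of correlators whose entries all lie in one subfield of transcendence degree at most $d$ over $E_0$. We put no bound on the number of these correlators. Every multiple polylogarithm of depth $d$ is such a function.

\begin{theor}\label{vars}
Let $n\geq4$, $k=\lfloor n/2\rfloor$ and $k\leq d\leq2k$. Suppose that $G_n$ is a sum of $N$ functions of $d$ variables and of any number of functions of $k-1$ variables. Then
$$N\geq\frac1{k+1}\binom{2k}k\Big/\binom dk\geq\frac{2^{2k-d}}{k+1}.$$
For $d=k$ there is such a sum with $N\leq\frac{2^{n+2}}{2k+1}\binom{3k}k$.
\end{theor}

\pf The map $\partial_\nu$ preserves functions of $d$ variables. By (\ref{lowerG}), we may therefore assume $n=2k$ for the lower bound.

If the entries of $\xi$ lie in a subfield $K$, the columns of $M(\xi)$ lie in $V^{\otimes k}$, where $V\subset\Om$ is spanned by $dK$. The dimension of $V$ is the transcendence degree of $K$. So the image of the column space in $\Lambda^k\Om$ has dimension at most $\binom dk$ for a function of $d$ variables, and is zero for a function of $k-1$ variables. Proposition \ref{rank} gives the first inequality. The second holds because $\binom ik/\binom{i-1}k=i/(i-k)\geq2$ for $k<i\leq2k$.

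For the last statement, take the sum constructed in the proof of Theorem \ref{fact}. In each specialization of $Q_n$, group the terms according to the dissection. Each group is a function of $k$ variables.\qed

\subsection{The exact count for quadrangular polylogarithms}

\begin{theor}\label{quad}
Let $k\geq2$ and $n\geq2k$. Suppose that $Q_n(x_0,\dots,x_{2k+1})$ is congruent, modulo depth less than $k$, to a combination of terms $L_n(a_1,\dots,a_k)$ with $a_i\in E^\times$. Then the tuples $(a_1,\dots,a_k)$ take at least $\frac1{2k+1}\binom{3k}k$ different values up to permutation. Formula (\ref{rud}) attains this bound.
\end{theor}

\pf Order the classes $(ij)$, $i<j$, by declaring $(ij)>(i'j')$ if $i<i'$, or if $i=i'$ and $j>j'$. Order monomials in these classes lexicographically, both in ${\rm Sym}^kU$ and in $U^{\otimes k}$.

For a quadrangle $q$ with vertices $a<b<c<d$, we have $\delta\{r_q\}=\pm u_q^0\wedge u_q^1$, where
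$$u_q^0=(ad)+(bc)-(ab)-(cd),\qquad u_q^1=(ac)+(bd)-(ab)-(cd).$$
The leading terms of these vectors are $(ad)$ and $(ac)$.

Let $\mathfrak q$ be a dissection and $\epsilon:\mathfrak q\to\{0,1\}$ a function. We claim that the leading monomial of $\prod_{q\in\mathfrak q}u_q^{\epsilon(q)}$ determines $\mathfrak q$ and $\epsilon$. It gives the least vertices of the quadrangles, with multiplicities. If $a$ is the largest of these, then $\mathfrak q$ contains $(a,a+1,a+2,a+3)$. Removing this quadrangle, we recover $\mathfrak q$ by induction. The $2k$ chords $(ad),(ac)$ of a dissection are distinct, so we then recover $\epsilon$.

It follows that the products $\prod u_q^{\epsilon(q)}$ are independent in ${\rm Sym}^kU$. The tensors $\bigotimes u_q^{\epsilon(q)}$, taken for all $\mathfrak q$, all $\epsilon$ and all orders of the factors, are likewise independent in $U^{\otimes k}$. Also, the class of $\prod_{q\in\mathfrak q}r_q$ is non-zero, since $r_q$ has class $\pm u_q^0$.

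Choose a linear form $\nu$ which is non-zero on all of these finitely many classes. For $\xi\in\cH_n(E)$, apply $\partial_\nu^{\,n-2k}$, then $\sigma$, then $\delta:\cH_2(E)\to U\otimes U$ in each factor. Multiply the $k$ left components together. The result is a matrix
$$M'(\xi)\in{\rm Sym}^kU\otimes U^{\otimes k},$$
which vanishes if $\xi$ has depth less than $k$.

Suppose that $\xi$ is a combination of terms $L_n$ whose arguments are permutations of one tuple $(a_1,\dots,a_k)$. By (\ref{lower}) and Lemma \ref{terms} c), the columns of $M'(\xi)$ lie in the product of the $k$ subspaces spanned by the classes of $a_i$ and $1-a_i$ (and $M'(\xi)=0$ if some $a_i=1$). So $M'(\xi)$ has rank at most $2^k$.

On the other hand, (\ref{rud}) gives
$$M'(Q_n)=\sum_{\mathfrak q,\epsilon}\Big(\prod_{q\in\mathfrak q}u_q^{\epsilon(q)}\Big)\otimes w_{\mathfrak q,\epsilon},$$
where $w_{\mathfrak q,\epsilon}$ is a combination of the tensors $\bigotimes u_q^{1-\epsilon(q)}$ in various orders. All admissible orderings of $\mathfrak q$ begin with the same quadrangle. By Lemma \ref{terms} c) and the choice of $\nu$, each of them therefore has a non-zero coefficient in $w_{\mathfrak q,\epsilon}$. So the $w_{\mathfrak q,\epsilon}$ are independent, and $M'(Q_n)$ has rank $2^k\cdot\frac1{2k+1}\binom{3k}k$. The theorem follows by subadditivity of the rank.\qed

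Three questions are not settled here. The first is the exact value of $N(n)$ for $n\geq5$. The second is whether $G_4$ has an expression with fewer than ten terms of depth two when $[x,y]_{2,2}$ is also allowed. The third concerns multiple polylogarithms of depth $\lfloor n/2\rfloor$ with unrestricted indices: the least number needed lies between the exponential lower bound of Theorem \ref{vars} and the factorial upper bound of Theorem \ref{fact}, and we do not know its true order.

\bigskip
{\bf Bibliography:}

[Ca]: J.-L. Cathelineau: Remarques sur les diff\'erentielles des polylogarithmes uniformes, Ann. Inst. Fourier 46(1996), p. 1327--1347

[Ch]: S. Charlton: A review of Dan's reduction method for multiple polylogarithms, arXiv:1703.03961

[CGR]: S. Charlton, H. Gangl, D. Radchenko: Functional equations of polygonal type for multiple polylogarithms in weights 5, 6 and 7, arXiv:2012.09840

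[CMRR]: S. Charlton, A. Matveiakin, D. Radchenko, D. Rudenko: The Hopf algebra of formal multiple polylogarithms, arXiv:2411.15071

[CS]: D. C. Cohen, A. I. Suciu: Characteristic varieties of arrangements, Math. Proc. Cambridge Philos. Soc. 127(1999), p. 33--53

[D1]: N. Dan: Sur la conjecture de Zagier pour $n=4$, arXiv preprint (2008)

[D2]: N. Dan: Sur la conjecture de Zagier pour $n=4$. II, arXiv preprint (2011)

[Ga]: H. Gangl: Multiple polylogarithms in weight 4, arXiv:1609.05557

[GR]: A. B. Goncharov, D. Rudenko: Motivic correlators, cluster varieties and Zagier's conjecture on $\zeta_F(4)$, arXiv:1803.08585

[MR]: A. Matveiakin, D. Rudenko: Cluster polylogarithms I: Quadrangular polylogarithms, arXiv:2208.01564

[N]: N. Nisan: Lower bounds for non-commutative computation, Proc. 23rd ACM Symposium on Theory of Computing (1991), p. 410--418

[R]: D. Rudenko: On the Goncharov depth conjecture and a formula for volumes of orthoschemes, arXiv:2012.05599

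\end{document}
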